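\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\ex}{{\rm ex}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\cal V}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The boundary of an arbitrary number triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A number triangle is an array generated by a two-term linear
recursion with positive coefficients. Its boundary, the set of extreme
nonnegative solutions to the dual recursion, has been computed for
several special families. We describe it for all triangles: it is the support
of the limit of an explicit martingale, and the extreme solutions are
expectations with respect to this martingale. Every closed subset of $[0,1]$
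containing the endpoints occurs as a boundary, with any larger closed set as
the Martin boundary. For triangles with a convexity property shared by those of
Pascal, Stirling and Euler, the two boundaries coincide and the gaps in the
boundary are identified by the convergence of an explicit series.
\end{abstract}

\section{Introduction and main results}

A {\it number triangle\/} is specified by positive {\it multiplicities\/}
$a_{nk},b_{nk}$ $(0\le k\le n)$. Its entries are
$$
D_{00}=1,\qquad D_{n+1,k}=a_{nk}D_{nk}+b_{n,k-1}D_{n,k-1},
$$
where terms with indices out of range are omitted. Let $\V$ be the convex set of
nonnegative solutions to the {\it dual\/} recursion
\begin{equation}\label{dual}
V_{nk}=a_{nk}V_{n+1,k}+b_{nk}V_{n+1,k+1},\qquad V_{00}=1.
\end{equation}
The set $\ex(\V)$ of its extreme points is the {\it boundary\/} of the triangle.

For the Pascal triangle the boundary is $[0,1]$, by de Finetti's theorem. For
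the Eulerian triangle, $a_{nk}=k+1$ and $b_{nk}=n+1-k$, Gnedin and Olshanski
\cite{GO} found that it consists of two sequences and their common limit; see
also \cite{BKPS, FP, PV}. Other solved cases are the $q$-Pascal triangle
\cite{Kerov.book, GOq}, families of Stirling triangles \cite{Kerov.af, GP}, and
inhomogeneous Bernoulli trials \cite{Pitman, AP, Gnedin}. The answer is sometimes
discrete and sometimes continuous. In the Eulerian case, as stressed in
\cite{GO}, one entry of an extreme solution determines all the others, and the
boundary coincides with the Martin boundary. The coincidence is common but not
universal \cite{GP}. These computations rest on special formulas, and they
raise three general questions. How is the boundary obtained from the
multiplicities? Which boundaries are possible? What decides between the
discrete and the continuous behaviour?

To answer the first question, put $p_{n0}=0$ and
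$p_{nk}=b_{n-1,k-1}D_{n-1,k-1}/D_{nk}$ for $1\le k\le n$. Define an array
$(\theta_{nk})$, $n\ge1$, by $\theta_{n0}=0$, $\theta_{nn}=1$ and
\begin{equation}\label{array}
\theta_{n+1,k}=p_{n+1,k}\,\theta_{n,k-1}+(1-p_{n+1,k})\,\theta_{nk}
\qquad(1\le k\le n).
\end{equation}
Since $0<p_{n+1,k}<1$ in this range, the rows increase and interlace:
\begin{equation}\label{interlace}
\theta_{n,k-1}<\theta_{n+1,k}<\theta_{nk}\qquad(1\le k\le n).
\end{equation}
Let $(M_n)$ be the Markov chain which moves from $\theta_{nk}$ to one of the
points $\theta_{n+1,k}$, $\theta_{n+1,k+1}$, with the unique probabilities that
preserve the mean. The states $0$ and $1$ are absorbing. This chain is a bounded
martingale, so it has a limit $M_\infty$. Write $\E_{nk}$ for the expectation
when it starts from $\theta_{nk}$ at time $n$, and let $\mu$ be the law of
$M_\infty$ for the start at $\theta_{21}$. Put
$$
\Theta=\{0,1\}\cup\supp\mu,\qquad C_{nk}(t)=\E_{nk}(t-M_\infty)_+\,.
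$$
The components of $[0,1]\setminus\Theta$ will be called {\it gaps}. Finally, let
$\Lambda$ be the set of all limits of sequences $\theta_{n_ik_i}$ with
$n_i\to\infty$.

\begin{theorem}\label{thm1}
The following holds for every number triangle.

{\rm (i)} The map $V\mapsto b_{00}V_{11}$ is a homeomorphism of $\ex(\V)$ onto
$\Theta$.

{\rm (ii)} For each $t\in[0,1]$ there is a unique $W(t)\in\V$ such that
\begin{equation}\label{W}
\sum_{j>k}D_{nj}W_{nj}(t)=
\frac{C_{nk}(t)-C_{n,k+1}(t)}{\theta_{n,k+1}-\theta_{nk}}\qquad(0\le k<n).
\end{equation}
For $t\in\Theta$ this is the extreme solution with parameter $t$. On the closure
of each gap, $W(t)$ is an affine function of $t$.

{\rm (iii)} The Martin boundary is $\{W(t):t\in\Lambda\}$, and
$\Theta\subset\Lambda$.
\end{theorem}

Thus the boundary is always closed and is always parametrized by a single entry.
A point of the Martin boundary which is not extreme is a mixture of just two
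extreme solutions. The next result shows that there are no further general
restrictions on $\Theta$ and $\Lambda$.

\begin{theorem}\label{thm2}
Let $\{0,1\}\subset K\subset L\subset[0,1]$ be closed sets. There is a triangle
with integer multiplicities for which $\Theta=K$ and $\Lambda=L$.
\end{theorem}

\begin{corollary}\label{borel}
The triangles with countable boundary do not form a Borel subset of the space of
arrays $(a_{nk},b_{nk})$.
\end{corollary}

In particular, no test built from countably many series and limits can
characterize the triangles with a discrete boundary. The classical triangles,
however, have an additional property which makes the gaps visible directly from
the multiplicities. Put
$$
q_{nk}=\frac{b_{nk}\,a_{n+1,k+1}}{a_{nk}\,b_{n+1,k}}\qquad(0\le k\le n),
$$
and call the triangle {\it attractive\/} if $q_{n0}\ge q_{n1}\ge\dots\ge q_{nn}$
for every $n$. The Pascal, $q$-Pascal and Eulerian triangles and the Stirling
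triangles of both kinds are attractive. The class is closed under entrywise
products and positive powers of the multiplicities.

A {\it path\/} is a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ with $\gamma_0=0$
and increments $0$ or $1$. Two paths are {\it equivalent\/} if they agree from
some index on. For a path $\gamma$ let
\begin{equation}\label{S}
R_n=\prod_{l=0}^n q_{l,\gamma_l},\qquad
S(\gamma)=\sum_{n:\,\gamma_{n+1}=\gamma_n}\frac1{R_n}
\;+\sum_{n:\,\gamma_{n+1}=\gamma_n+1}R_n\,.
\end{equation}

\begin{theorem}\label{thm3}
For an attractive triangle the Martin boundary coincides with the boundary. The
gaps are in bijection with the equivalence classes of paths $\gamma$ such that
$S(\gamma)<\infty$. The gap corresponding to $\gamma$ is
$$
\Bigl(\,\lim_n\theta_{n+1,\gamma_n}\,,\ \lim_n\theta_{n+1,\gamma_n+1}\Bigr).
$$
In particular, $\Theta=[0,1]$ if and only if $S(\gamma)=\infty$ for every path.
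\end{theorem}

Several ingredients have a history. Monotonicity in $k$ and the couplings behind
it are used in \cite{GP, GO, JLR}. They are also basic for planar directed
polymers, that is, for triangles with random multiplicities \cite{JR, JRS};
for independent weights it is shown in \cite{BFS} that a single edge detects
all discontinuities of the associated Busemann process. When $q_{nk}$ does not
depend on $k$, the series \eqref{S} is of the kind familiar from the theory of
independent Bernoulli trials \cite{Pitman, AP}. Geometrically, \eqref{array} is a
corner cutting scheme \cite{deRham, deBoor}, and the relation between cutting
corners of a convex function and martingale steps is the one exploited by Chacon
and Walsh \cite{CW}. We know of no earlier application of this relation to
boundaries, and of no earlier description of the boundary for arbitrary
multiplicities.

Section \ref{M} fixes the probabilistic setting. Theorem \ref{thm1} is proved in
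Sections \ref{C} and \ref{P}, Theorem \ref{thm2} in Section \ref{R}, and Theorem
\ref{thm3} in Section \ref{A}. The last section contains examples, among them an
infinite-dimensional family of triangles whose boundary has the Eulerian form.

\section{Paths and the Martin boundary}\label{M}

Consider the graded graph with vertices $(n,k)$, $0\le k\le n$, in which $(n,k)$
is joined to $(n+1,k)$ by an edge of weight $a_{nk}$ and to $(n+1,k+1)$ by an
edge of weight $b_{nk}$. The weight $w(x)$ of a finite path $x=(x_0,\dots,x_N)$
is the product of the weights of its edges. Then $D_{Nj}$ is the total weight of
the paths with $x_N=j$. Two equivalent infinite paths have a well-defined
relative weight $w(x)/w(y)$.

A solution $V\in\V$ defines a random path $X=(X_n)$ by
$$
P(X_0=x_0,\dots,X_N=x_N)=w(x)\,V_{N,x_N}.
$$
The laws obtained in this way are called {\it central}. They are Markovian, and
$P(X_n=k)=D_{nk}V_{nk}$. We identify $V$ with $P$. Convergence in the compact
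set $\V$ is the same as convergence of all the probabilities $P(X_n>k)$.

Let $Q_{Nj}$ be the law of a path ending at $(N,j)$ and chosen with probability
proportional to its weight. A law is central precisely when, for all $N$ and
$j$, its conditional law up to level $N$ given $X_N=j$ is $Q_{Nj}$. Read
backwards, the path under $Q_{Nj}$ is a Markov chain which moves from $(n,k)$ to
$(n-1,k-1)$ with probability $p_{nk}$, and to $(n-1,k)$ otherwise. Comparison
with \eqref{array} gives
\begin{equation}\label{meaning}
\theta_{Nj}=Q_{Nj}(X_1=1).
\end{equation}
The {\it Martin boundary\/} is the set of limits of sequences $Q_{N_ij_i}$ with
$N_i\to\infty$. All such limits are central.

We join the laws $Q_{N0},\dots,Q_{NN}$ by a broken line. Namely, let
$t\mapsto Q_N^t$ be the map on $[0,1]$ which equals $Q_{Nj}$ at $t=\theta_{Nj}$
and is affine between consecutive points of the $N$th row.

\section{Corner cutting}\label{C}

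For a function $f$ on $[0,1]$, let $I_Nf$ be its piecewise linear interpolant at
the points $\theta_{N0},\dots,\theta_{NN}$.

\begin{lemma}\label{cut}
For $0\le k<n\le N$ and $t\in[0,1]$,
$$
Q_N^t(X_n>k)=
\frac{\E_{nk}(t-M_N)_+-\E_{n,k+1}(t-M_N)_+}{\theta_{n,k+1}-\theta_{nk}}\,.
$$
\end{lemma}

\begin{proof}
Fix $n,k$ and denote the left-hand side by $F_N(t)$. For $N=n$ both sides vanish
for $t\le\theta_{nk}$, equal $1$ for $t\ge\theta_{n,k+1}$, and are affine in
between.

Let $1\le j\le N$. On the first $N$ levels, $Q_{N+1,j}$ coincides with
$$
p_{N+1,j}\,Q_{N,j-1}+(1-p_{N+1,j})\,Q_{Nj}.
$$
By \eqref{array} this is $Q_N^t$ at $t=\theta_{N+1,j}$. The same conclusion is
obvious for $j=0$ and $j=N+1$. Hence $F_{N+1}=I_{N+1}F_N$.

It remains to see that the right-hand side obeys the same recursion. This follows
from the identity
\begin{equation}\label{hinge}
I_{N+1}\bigl[(\,\cdot-\theta_{Nj})_+\bigr](t)=\E_{Nj}(t-M_{N+1})_+\,.
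\end{equation}
For $0<j<N$, both sides of \eqref{hinge} vanish to the left of $\theta_{N+1,j}$,
equal $t-\theta_{Nj}$ to the right of $\theta_{N+1,j+1}$, and are affine in
between. For $j=0$ both sides equal $t$, and for $j=N$ both vanish.
\end{proof}

Since $M_N\to M_\infty$ in $L^1$, the expectations in Lemma \ref{cut} converge
uniformly in $t$. We obtain the following.

\begin{lemma}\label{limit}
As $N\to\infty$, the laws $Q_N^t$ converge to a central law $P^t$. For each
$(n,k)$ the convergence of $Q_N^t(X_n>k)$ is uniform in $t$. The corresponding
solution $W(t)$ is continuous in $t$ and satisfies \eqref{W}.
\end{lemma}

Note that $C_{n0}(t)=t$ and $C_{nn}(t)=0$. Writing $C=C_{21}$, we therefore have
two special cases of \eqref{W}:
\begin{equation}\label{two}
P^t(X_1=1)=t,\qquad P^t(X_2=2)=\frac{C(t)}{1-\theta_{21}}\,.
\end{equation}
The function $C$ is convex, and its second derivative on $(0,1)$ is the measure
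$\mu$.

Call $(n,k)$ {\it interior\/} if $0<k<n$. Started at $\theta_{21}$, the martingale
visits each interior vertex with positive probability. Consequently,
\begin{equation}\label{support}
\text{$M_\infty\in\supp\mu$ almost surely, for every interior starting vertex.}
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{P}

Let $P$ be a central law. By \eqref{meaning} and the Markov property,
$$
\theta_{N,X_N}=P(X_1=1\mid X_N,X_{N+1},\dots).
$$
This is a reversed martingale, so it converges almost surely to a random variable
$\vartheta$ with values in $\Lambda$. On the first $N$ levels, $P$ is the average
of $Q_N^t$ over $t=\theta_{N,X_N}$. The uniformity in Lemma \ref{limit} allows us
to pass to the limit:
\begin{equation}\label{mix}
P=\int P^t\,\nu(dt),\qquad\text{where $\nu$ is the law of $\vartheta$ under $P$.}
\end{equation}
In particular, every extreme solution is one of the $W(t)$.

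By \eqref{support}, all the functions $C_{nk}$ are affine on the closure of a gap,
hence so is $W(t)$. By \eqref{two}, $W$ is injective. Thus $W(t)$ is not extreme
when $t$ lies in a gap. The converse rests on the next lemma.

\begin{lemma}\label{jensen}
If $t\in\Theta$ and $P^t=\int P^s\,\nu(ds)$ for a probability measure $\nu$ on
$[0,1]$, then $\nu$ is the point mass at $t$.
\end{lemma}

\begin{proof}
By \eqref{two},
$$
\int s\,\nu(ds)=t,\qquad \int C(s)\,\nu(ds)=C(t).
$$
If $t$ is $0$ or $1$, the first equality suffices. Otherwise suppose that $\nu$
is not the point mass. Then it charges both sides of $t$. Equality in Jensen's
inequality forces $C$ to agree $\nu$-almost everywhere with a supporting line at
$t$. By convexity $C$ is then affine in a neighbourhood of $t$, contrary to
$t\in\supp\mu$.
\end{proof}

Let $t\in\Theta$ and $P^t=\frac12(P'+P'')$ with $P',P''$ central. Represent $P'$
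and $P''$ as in \eqref{mix}. By Lemma \ref{jensen} both mixing measures are
concentrated at $t$, so $P'=P''=P^t$. Thus $W(t)$ is extreme.

The continuous map $t\mapsto W(t)$ has the continuous inverse
$V\mapsto P(X_1=1)=b_{00}V_{11}$. This proves (i) and (ii).

By Lemma \ref{limit} and \eqref{meaning}, a sequence $Q_{N_ij_i}$ with
$N_i\to\infty$ converges if and only if $\theta_{N_ij_i}$ converges to some $t$,
and then its limit is $P^t$. Finally, \eqref{mix} and Lemma \ref{jensen} give the
law of large numbers
\begin{equation}\label{lln}
\theta_{n,X_n}\to t\qquad\text{$P^t$-almost surely, for every $t\in\Theta$.}
\end{equation}
Hence $\Theta\subset\Lambda$, and (iii) is proved.\qed

\begin{corollary}\label{unique}
Each central law is a mixture of the $P^t$, $t\in\Theta$, in a unique way. The
mixing measure is the law of $\vartheta$. The central law is extreme if and only
if $\vartheta$ is almost surely constant.
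\end{corollary}

\begin{proof}
In \eqref{mix}, each $P^t$ with $t$ in a gap can be replaced by a mixture of the
laws at the two ends of that gap. This gives existence. The rest follows from
\eqref{lln}.
\end{proof}

The martingale also yields tests which involve only the array. Let
$$
v_{nk}=(\theta_{nk}-\theta_{n+1,k})(\theta_{n+1,k+1}-\theta_{nk}).
$$
This is the variance of the step from $\theta_{nk}$.

\begin{corollary}\label{tests}
Let $J\subset(0,1)$ be an open interval. Below, the minimum and the maximum are
taken over those $k$ with $\theta_{nk}\in J$, with $\min\emptyset=\infty$ and
$\max\emptyset=0$.

{\rm (a)} If $\sum_{n\ge m}\min_k v_{nk}=\infty$ for every $m$, then
$J\cap\Theta=\emptyset$.

{\rm (b)} If $\sum_n\max_k v_{nk}<\infty$, then $J\cap\Theta=J\cap\Lambda$.

{\rm (c)} If $x$ is a path with
$\sum_n|\theta_{n+1,x_{n+1}}-\theta_{n,x_n}|<\infty$, then
$\lim_n\theta_{n,x_n}\in\Theta$.
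\end{corollary}

\begin{proof}
(a) The sum of the variances of the steps taken by the martingale has expectation
at most $1$. On the event $M_\infty\in J$ this sum would be infinite. Hence
$\mu(J)=0$.

(b) Let $t\in J\cap\Lambda$ and $[t-2\varepsilon,t+2\varepsilon]\subset J$. Start
the martingale within $\varepsilon$ of $t$ at a level $n$ so large that
$\sum_{l\ge n}\max_kv_{lk}<\varepsilon^2$. Stop it when it first moves farther
than $\varepsilon$ from its starting point. By Chebyshev's inequality it is never
stopped with positive probability. By \eqref{support}, $\supp\mu$ meets
$[t-2\varepsilon,t+2\varepsilon]$. Now let $\varepsilon\to0$.

(c) Put $y_n=\theta_{n,x_n}$ and $t=\lim y_n$. Whatever the position of $M_n$,
its two possible successors lie weakly on the same side of $y_{n+1}$. Therefore
$$
\E\bigl(|M_{n+1}-y_{n+1}|\;\big|\;M_n\bigr)=|M_n-y_{n+1}|
\le|M_n-y_n|+|y_{n+1}-y_n|.
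$$
It follows that $\E_{n,x_n}|M_\infty-t|\le\sum_{l\ge n}|y_{l+1}-y_l|\to0$. If
$0<t<1$, then $t\in\supp\mu$ by \eqref{support}.
\end{proof}

We shall need one more consequence. Call a path $\ell$ {\it summable\/} if the sum
of $w(x)/w(\ell)$ over all paths $x$ equivalent to $\ell$ is finite.

\begin{lemma}\label{atoms}
If a central law charges the equivalence class of $\ell$, then $\ell$ is summable.
Conversely, if $\ell$ is summable, then $\theta_{n,\ell_n}$ converges to some
$t\in\Theta$, and $P^t$ is carried by the class of $\ell$.
\end{lemma}

\begin{proof}
The class is countable, and a central law gives its members masses proportional
to their relative weights. This proves the first claim. If $\ell$ is summable,
the normalized relative weights define a central law. Under this law
$\vartheta=\lim\theta_{n,\ell_n}$ is constant, so Corollary \ref{unique} applies.
\end{proof}

\section{Triangles with a prescribed boundary}\label{R}

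Any array with $\theta_{n0}=0$, $\theta_{nn}=1$ which satisfies \eqref{interlace}
comes from a triangle. Indeed, define $p_{n+1,k}$ by \eqref{array}, put
$p_{n0}=0$ and $p_{nn}=1$, and take
$$
a_{nk}=1-p_{n+1,k},\qquad b_{nk}=p_{n+1,k+1}.
$$
Then all $D_{nk}$ equal $1$, and the triangle has the given array.

Call an array {\it weak\/} if it has the same values $0$ and $1$ on the sides and
satisfies \eqref{interlace} with non-strict inequalities. Weak arrays are
preserved by entrywise maxima, minima and convex combinations. We first build a
weak array adapted to $K$ and $L$, and then make it strict.

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose sequences $(s_i)$ in $K$ and $(l_i)$ in $L$ whose sets of subsequential
limits are $K$ and $L$, respectively. Starting from the row $(0,1)$, generate the
nondecreasing rows of an array $u$ in cycles of five steps. In the $i$th cycle:
\begin{enumerate}
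\item insert $0$;
\item insert $1$;
\item insert $s_i$;
\item insert $l_i$, in the leftmost admissible position other than the first;
\item delete this copy of $l_i$ and duplicate each of its two neighbours.
\end{enumerate}
Each step lengthens the row by one and preserves weak interlacing. All entries of
$u$ belong to $L$, and the set of their limit points is $L$. The rows with
$n\equiv1\pmod5$ have all their entries in $K$. An entry which is not being
deleted reappears in the next row with its index increased by $0$ or $1$. So for
each $i$ there is a path along which $u$ eventually equals $s_i$. Finally, for
$n>5m$ the $n$th row contains at least $m$ zeros and at least $m$ ones.

For $m\ge1$ define weak arrays $z^m\le\bar z^m$ as follows. For $n\le m$ both have
the entries $k/n$, and for $n\ge m$
$$
z^m_{nk}=\frac{(k-n+m)_+}{m},\qquad \bar z^m_{nk}=\frac{\min(k,m)}{m}.
$$
The weak array $u^m=\max\bigl(z^m,\min(u,\bar z^m)\bigr)$ has the entries $k/n$
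for $n\le m$, and agrees with $u$ for $n>5m$. Put
$$
\theta=\sum_{m\ge1}2^{-m}u^m.
$$
The rows $n$ and $n+1$ of $\theta$ interlace strictly, because those of $u^{n+1}$
do. Moreover,
\begin{equation}\label{close}
|\theta_{nk}-u_{nk}|\le 2^{\,1-n/5}.
\end{equation}

Consider the triangle with the array $\theta$. By \eqref{close}, $\Lambda=L$. Along
the levels $n\equiv1\pmod5$ the distance from $M_n$ to $K$ tends to $0$, so
$\Theta\subset K$. By \eqref{close} and Corollary \ref{tests}(c), every $s_i$
belongs to $\Theta$. As $\Theta$ is closed, $\Theta=K$.

Each interior entry takes part in finitely many strict inequalities
\eqref{interlace}. We may therefore move the interior entries of the $n$th row to
rational points, by less than $2^{-n}$ and without violating these inequalities.
The preceding argument is unaffected, and the multiplicities become rational.
Multiplying those of each level by a common denominator does not change the
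$p_{nk}$, and makes the multiplicities integers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{borel}]
Let $(r_i)$ list each rational number in $[0,1]$ infinitely often. For a nonempty
closed set $F\subset[0,1]$ take $K=L=F\cup\{0,1\}$, and let $s_i=l_i$ be the
smallest of the points of $K$ nearest to $r_i$. The construction above, without
the last paragraph, is then a Borel map from closed sets to triangles. The
boundary of the resulting triangle is countable exactly when $F$ is. By a theorem
of Hurewicz, the countable closed subsets of $[0,1]$ do not form a Borel set in
the Hausdorff topology \cite[Theorem 27.5]{Kechris}.
\end{proof}

\section{Attractive triangles}\label{A}

For any triangle put $\phi_n(k)=\prod_{j<k}q_{n-1,j}$, where $0\le k\le n$ and
$n\ge1$. Suppose that a path has $x_{n-1}=x_n=k$ and $x_{n+1}=k+1$. Changing $x_n$
to $k+1$ multiplies its weight by $q_{n-1,k}$. Any two paths with the same endpoint
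are connected by such changes and their inverses, so
\begin{equation}\label{gauge}
\frac{w(x)}{w(y)}=\prod_{n\ge1}\frac{\phi_n(x_n)}{\phi_n(y_n)}
\end{equation}
for such paths, and likewise for equivalent infinite paths.

From now on the triangle is attractive, which means that each $\phi_n$ is
log-concave. Here log-concave sequences are understood to be nonnegative and to
have an interval as support. They are preserved by products and by adding
neighbouring terms.

\begin{lemma}\label{coupling}
{\rm (a)} The laws $Q_{Nj}$ and $Q_{N,j+1}$ can be coupled so that
$X'_n-X_n\in\{0,1\}$ for all $n\le N$.

{\rm (b)} Let $t\in\Lambda$. Under $P^t$ the support of each $X_n$ is an interval.
If it contains $k$ and $k+1$, then the chains continued from $(n,k)$ and from
$(n,k+1)$ can be coupled so that $X'_m-X_m\in\{0,1\}$ for all $m\ge n$.
\end{lemma}

\begin{proof}
Let $g_n(k)$ be the sum of $\prod_{1\le l\le n}\phi_l(x_l)$ over the paths ending
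at $(n,k)$. Then
$$
g_{n+1}(k)=\phi_{n+1}(k)\bigl(g_n(k-1)+g_n(k)\bigr),
$$
so each $g_n$ is log-concave. By \eqref{gauge},
$$
p_{n+1,k}=\frac{g_n(k-1)}{g_n(k-1)+g_n(k)},
$$
which is nondecreasing in $k$. Drive the two backward chains by the same uniform
random variables. While they are adjacent, the right one moves left whenever the
left one does. Once they meet, they stay together. This proves (a).

Next fix $(N,j)$. Let $f_n(k)$ be the sum of $\prod_{n\le l\le N}\phi_l(x_l)$ over
the paths from $(n,k)$ to $(N,j)$. Then
$$
f_n(k)=\phi_n(k)\bigl(f_{n+1}(k)+f_{n+1}(k+1)\bigr),
$$
so $f_n$ is log-concave too. Under $Q_{Nj}$ the law of $X_n$ is proportional to
$g_n(k)(f_{n+1}(k)+f_{n+1}(k+1))$, hence it is unimodal. The probability of an
increment $1$ from $(n,k)$ equals
$$
\frac{f_{n+1}(k+1)}{f_{n+1}(k)+f_{n+1}(k+1)},
$$
which is nonincreasing in $k$ on the support of $X_n$. Both properties pass to the
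limit $P^t$ of the laws $Q_{Nj}$. Driving the two forward chains by the same
uniform variables gives (b).
\end{proof}

We now prove Theorem \ref{thm3} in three steps.

\medskip
\noindent{\it Step 1: no gap contains a point of $\Lambda$.}
Suppose that $t\in\Lambda$ lies in a gap $(r,s)$. Then $P^t$ is a proper mixture of
$P^r$ and $P^s$. So $\vartheta$ takes the values $r$ and $s$, each with positive
probability. Put
$$
h_n(k)=P^t(\vartheta=s\mid X_n=k).
$$
By the Markov property and L\'evy's theorem, $h_n(X_n)$ converges to the indicator
of $\{\vartheta=s\}$. Hence some $h_n$ is not constant on the support of $X_n$. As
this support is an interval, $h_n(k)\ne h_n(k+1)$ for some $k$.

Couple the continuations from these two vertices as in Lemma \ref{coupling}(b).
With positive probability their limits $\vartheta$ differ. On this event they
occupy adjacent vertices $(m,j_m)$ and $(m,j_m+1)$ at all levels $m\ge n$, and
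$$
\theta_{m,j_m}\to r,\qquad\theta_{m,j_m+1}\to s.
$$
The rows of the array are increasing, so the array has no limit point in $(r,s)$.
This contradiction proves that $\Lambda=\Theta$.

\medskip
To a path $\gamma$ we attach two further paths, its {\it walls\/}:
$$
\ell_0=\ell'_0=0,\qquad \ell_{n+1}=\gamma_n,\qquad\ell'_{n+1}=\gamma_n+1
\quad(n\ge0).
$$

\noindent{\it Step 2: every gap comes from a path with $S(\gamma)<\infty$.}
Let $(r,s)$ be a gap, and let $\gamma_n$ be the largest $k$ with
$\theta_{n+1,k}\le(r+s)/2$. By \eqref{interlace}, $\gamma$ is a path. By
\eqref{lln}, each of $r$ and $s$ is the limit of a sequence with one entry from
every row. Together with Step 1 this gives
$$
\theta_{n,\ell_n}\to r,\qquad\theta_{n,\ell'_n}\to s.
$$
Thus $Q_{N,\ell_N}\to P^r$ and $Q_{N,\ell'_N}\to P^s$.

A subsequential limit of the couplings in Lemma \ref{coupling}(a) is a coupling of
$P^r$ and $P^s$ with $X'_n-X_n\in\{0,1\}$ for all $n$. By \eqref{lln}, almost
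surely $X_n\le\ell_n$ and $X'_n\ge\ell_n+1$ for large $n$. So $X$ is equivalent to
$\ell$ and $X'$ to $\ell'$. By Lemma \ref{atoms}, both walls are summable.

If $\gamma_{n+1}=\gamma_n+1$, there is a path which follows $\ell'$ through level
$n+1$ and follows $\ell$ afterwards. By \eqref{gauge} its weight relative to
$\ell$ is $R_n$. If $\gamma_{n+1}=\gamma_n$, there is a path which follows $\ell$
through level $n+1$ and follows $\ell'$ afterwards. Its weight relative to $\ell'$
is $1/R_n$. These paths are distinct, and therefore $S(\gamma)<\infty$.

\medskip
\noindent{\it Step 3: every path with $S(\gamma)<\infty$ gives a gap.}
Put $\varepsilon_n=2(\gamma_{n+1}-\gamma_n)-1$, so that
$S(\gamma)=\sum_nR_n^{\varepsilon_n}$. By log-concavity, for each of the two values
$k=\gamma_l$ and $k=\gamma_l+1$,
$$
\phi_{l+1}(k+d)\le\phi_{l+1}(k)\,q_{l,\gamma_l}^{\,d}
\qquad\text{whenever }0\le k+d\le l+1.
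$$
Let $x$ be equivalent to one of the walls, say $\ell$, and put $d_n=x_n-\ell_n$.
By \eqref{gauge} and summation by parts,
$$
\frac{w(x)}{w(\ell)}\le\prod_{l\ge0}q_{l,\gamma_l}^{\,d_{l+1}}
=\prod_{n\ge0}R_n^{\,d_{n+1}-d_{n+2}}.
$$
The exponent $d_{n+1}-d_{n+2}$ is $0$ if $x$ and $\ell$ have the same increment
from level $n+1$ to level $n+2$, and is $\varepsilon_n$ otherwise. The path $x$ is
determined by the finite set of those $n$ for which the increments differ. Hence
$$
\sum_x\frac{w(x)}{w(\ell)}\le\prod_{n\ge0}\bigl(1+R_n^{\varepsilon_n}\bigr)
\le e^{S(\gamma)}<\infty.
$$
From level $1$ on, $\ell'$ has the same increments as $\ell$, so the same bound
holds for $\ell'$.

By Lemma \ref{atoms}, $\theta_{n,\ell_n}\to r$ and $\theta_{n,\ell'_n}\to s$ for
some $r\le s$ in $\Theta$. The laws $P^r$ and $P^s$ are carried by disjoint
classes, so $r<s$. The walls are adjacent, so $(r,s)$ contains no point of
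$\Lambda$. Thus $(r,s)$ is a gap.

Finally, the gap determines the class of $\ell$, since this class carries $P^r$.
Equivalent paths $\gamma$ plainly give the same gap. This completes the proof of
Theorem \ref{thm3}.\qed

\section{Concluding remarks}

\subsection{Examples}

For the Pascal triangle $\theta_{nk}=k/n$, and $\mu$ is the uniform distribution.

For the Eulerian triangle
$$
q_{nk}=q^{\rm E}_{nk}:=\frac{(k+2)(n+1-k)}{(k+1)(n+2-k)}\,.
$$
Along a path which is eventually equal to $\varkappa$, the product $R_n$ is of the
order $n^{-1}\bigl(\frac{\varkappa+2}{\varkappa+1}\bigr)^n$. So there is a gap
between any two neighbouring columns. By the formulas of \cite{GO}, the solution
carried by column $\varkappa$ has the parameter
$t_\varkappa=\frac{\varkappa}{2(\varkappa+1)}$, and $C(t)=t(4t-1)/6$ on $\Theta$.
Hence $\mu$ gives mass $\frac{2}{3\varkappa(\varkappa+2)}$ to each of the points
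$t_\varkappa$ and $1-t_\varkappa$, $\varkappa\ge1$.

For the Stirling triangles of \cite{GP}, $a_{nk}=n+1-\alpha(k+1)$ and $b_{nk}=1$,
so that
$$
q_{nk}=1+\frac{1-\alpha}{n+1-\alpha(k+1)}\,.
$$
They are attractive for $\alpha\le0$. Since all $q_{nk}>1$, the series \eqref{S}
can converge only for an eventually constant path. Along such a path $R_n$ is of
the order $n^{1-\alpha}$. Theorem \ref{thm3} thus explains why gaps are present
for $\alpha<0$ and absent for $\alpha=0$. More generally, an attractive triangle
has $\Theta=[0,1]$ whenever
$$
\sum_n\,\prod_{l\le n}\,\min_k\,\min\bigl(q_{lk},1/q_{lk}\bigr)=\infty.
$$

Attractiveness cannot be dropped. Take $p_{nk}=\frac12$ at all interior vertices.
Then $\theta_{nk}$ is the probability of fewer than $k$ heads in $n-1$ fair tosses.
By the local limit theorem $\Lambda=[0,1]$, and $v_{nk}$ is of the order $1/n$ when
$\theta_{nk}$ stays away from $0$ and $1$. By Corollary \ref{tests}(a),
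$\Theta=\{0,1\}$.

\subsection{Stability of the Eulerian boundary}

The form of the answer found in \cite{GO} persists for many triangles which have no
explicit solutions and need not be attractive.

\begin{proposition}
Suppose that $q_{nk}\,q_{n,n-k}=1$ for all $n,k$, and that
$q_{nk}\ge q^{\rm E}_{nk}$ whenever $2k<n$. Then
$$
\Lambda=\Theta=\{t_0,t_1,\dots\}\cup\{\tfrac12\}\cup\{1-t_0,1-t_1,\dots\}
$$
for some sequence $0=t_0<t_1<\dots$ converging to $\frac12$.
\end{proposition}

\begin{proof}
The first assumption means that $\phi_n(k)=\phi_n(n-k)$. Let $2j\le N$. Reflecting
a path up to its first return to the axis $2x_n=n$ shows that $1-2\theta_{Nj}$ is
the $Q_{Nj}$-probability of avoiding the axis at the levels $1,\dots,N$.

The folded path $Y_n=\min(X_n,n-X_n)$ has a law proportional to
$\prod_n\phi_n(Y_n)$ times a factor $2$ for each visit to the axis. This is a
product weight on a distributive lattice of paths, so the FKG inequality
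\cite{FKG} applies: increasing functions are nonnegatively correlated. By the
second assumption, the density of this law with respect to its Eulerian counterpart
is increasing. The event of avoiding the axis is decreasing. Hence
$$
0\le1-2\theta_{Nj}\le1-2\theta^{\rm E}_{Nj}.
$$
By \cite[Section 5]{GO}, the right-hand side tends to $0$ as $j\to\infty$ with
$2j\le N$.

Now consider the path $\ell_n=\min(n,\varkappa)$. For an equivalent path $x$, the
ratio $w(x)/w(\ell)$ is a product of distinct factors $1/q_{nk}$ with
$k<\varkappa$. All but finitely many of these factors are bounded by their Eulerian
values. The path $\ell$ is summable in the Eulerian triangle, so it is summable
here. By Lemma \ref{atoms}, the limits $t_\varkappa=\lim_N\theta_{N\varkappa}$
belong to $\Theta$ and are distinct. The claim follows by symmetry and the
closedness of $\Theta$.
\end{proof}

\subsection{Tail fields}

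Let $(X_n)$ be any time-inhomogeneous Markov chain with $X_0=0$ whose increments
take the values $0$ and $1$, each with positive probability from every state. An
example is the count of one colour in a two-colour urn with arbitrary feedback.
Taking the transition probabilities as multiplicities makes its law central.
Conditioning on a tail event preserves centrality, so the extreme laws have trivial
tails. By Corollary \ref{unique}, the tail $\sigma$-field of the chain is generated,
up to null sets, by the single random variable
$$
\lim_n P(X_1=1\mid X_n).
$$
In particular, a chain of this kind which forgets its first step has a trivial tail.

\subsection{Limitations}

Theorem \ref{thm1} gives a probabilistic formula for the boundary rather than a
closed form, and Theorem \ref{thm2} shows why no simple list of cases can replace
it. For attractive triangles, Theorem \ref{thm3} finds all the gaps. To decide
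whether a part of the boundary free of gaps is a point or an interval, one still
has to evaluate its endpoints or use a comparison such as the one above. The proofs
use the fact that each vertex has at most two parents and that these are
neighbours. They do not cover graphs such as the Young lattice.

\end{document}
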